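\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithms}[theorem]{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\N}{\mathbb N}

\title{The Sharp Threshold for Cliques in the Semi-random Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every round of the semi-random graph process, a player is given a uniformly random vertex and joins it to a vertex of her choice. For every $k=k(n)\to\infty$ with $k\le n$, we determine up to a factor of $1+o(1)$ the number of rounds she needs to build $K_k$ on $n$ vertices. In particular, the largest clique she can build in $\gamma n\log n$ rounds has order $(\kappa(\gamma)+o(1))\log n$, where $\kappa$ solves an explicit differential equation. We also find the asymptotically largest chromatic number she can reach in $t$ rounds when $t=n^{1+o(1)}$ and $t\ll n\log n$. These results close two gaps left by Gamarnik, Kang and Pra\l at.
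\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Definitions}

The \textbf{semi-random graph process}, proposed by Michaeli and first analysed in~\cite{BHKPSS}, is a game for one player on the vertex set $[n]=\{1,\dots,n\}$. At the start there are no edges. In \textbf{round} $r$, a vertex $u_r$ is drawn uniformly at random, independently of the past. The player sees it, picks a vertex $v_r$, and adds the edge $u_rv_r$. As in~\cite{GKP}, we say that a \textbf{square} lands on $u_r$ and that the \textbf{circle} paired with it is placed on $v_r$. We regard the edge as an arc from the square to the circle.

A \textbf{strategy} is a rule, possibly randomized, that selects $v_r$ given $u_r$ and the earlier rounds. The graph obtained after $t$ rounds is $G_t$. Loops and repeated edges play no role for cliques or for the chromatic number $\chi$, and we disregard them.

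\subsection{Notation}

An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability tends to one as $n\to\infty$. We write $a\ll b$ for $a=o(b)$ and $a\sim b$ for $a=(1+o(1))b$. Logarithms are natural unless a base is shown, and $L:=\log n$ throughout. Numbers of rounds are rounded down. The in-degree of a vertex $v$ is $d^-(v)$.

\subsection{Main Results---Complete Graphs}

For fixed $k\ge3$, the threshold for building $K_k$ has order $n^{(k-2)/(k-1)}$~\cite{BHKPSS}. Growing $k$ was studied by Gamarnik, Kang and Pra\l at~\cite{GKP}. To describe their results, put
\[
H(x,s):=x\log(x/s)-x+s .
\]
For $s>0$, let $f(s)$ be the unique $x>s$ with $H(x,s)=1$, and let $f(0)=0$. After $snL$ rounds, the largest number of squares on a vertex is a.a.s.\ $(f(s)+o(1))L$. (In the notation of~\cite{GKP}, $f(\gamma)=\xi\gamma$.)

They found the asymptotic order of the largest clique that can be built in $t$ rounds in two ranges. It is $2t/n$ if $nL\ll t\ll n^2$, and it is $L/\log(nL/t)$ if $t=n^{1+o(1)}$ and $t\ll nL$. For $t=\gamma nL$, they proved in~\cite[Theorem~1.4]{GKP} that this order, divided by $L$, is asymptotically between
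\begin{equation}\label{eq:old}
\max\{f(\gamma),2\gamma\}\qquad\text{and}\qquad \min\big\{2,\ 1+2\sqrt2\,(e\gamma/f(\gamma))^{1/4}\big\}\,f(\gamma).
\end{equation}
These bounds differ by a factor of up to $2$, and closing the gap was left as an open problem. Moreover, for $k\ll L$, their bounds on the number of rounds needed for $K_k$ differ by an unbounded factor.

Both questions are answered by one function. Let $\kappa$ be the continuous function on $[0,\infty)$ determined by
\begin{equation}\label{eq:ode}
\kappa(0)=0,\qquad \kappa(s)>f(s)\quad\text{and}\quad \kappa'(s)=\frac{\kappa(s)}{\kappa(s)-f(s)}\quad\text{for }s>0 .
\end{equation}
Lemma~\ref{lem:ode} shows that $\kappa$ exists, is unique, and is an increasing bijection of $[0,\infty)$. We denote its inverse by $\rho$. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $k=k(n)\le n$ tends to infinity. Fix $\eps\in(0,1)$, and define
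\[
\tau:=\rho\Big(\frac{k-1}{\log n}\Big)\,n\log n .
\]
\begin{itemize}
\item[(a)] Some strategy a.a.s.\ builds $K_k$ within $(1+\eps)\tau$ rounds.
\item[(b)] Under every strategy, a.a.s.\ there is no $K_k$ after $(1-\eps)\tau$ rounds.
\end{itemize}
\end{theorem}

By Lemma~\ref{lem:ode}, the threshold satisfies
\begin{equation}\label{eq:tau}
\tau\sim
\begin{cases}
(k/e)\,n^{(k-2)/(k-1)} & \text{if } k\ll\log n,\\
\rho(c)\,n\log n & \text{if } k\sim c\log n \text{ for a constant } c>0,\\
kn/2 & \text{if } k\gg\log n.
\end{cases}
\end{equation}
Only the third case was known before. We state the middle case separately, in the form used in~\cite{GKP}.

\begin{theorem}\label{thm:log}
Fix $\gamma>0$ and $\eps>0$, and suppose that $t\sim\gamma n\log n$.
\begin{itemize}
\item[(a)] Under some strategy, a.a.s.\ $G_t$ has a clique of order at least $(\kappa(\gamma)-\eps)\log n$.
\item[(b)] Under every strategy, a.a.s.\ $G_t$ has no clique of order at least $(\kappa(\gamma)+\eps)\log n$.
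\end{itemize}
\end{theorem}

We will see that
\begin{equation}\label{eq:sandwich}
f(s)+s\ \le\ \kappa(s)\ \le\ f(s)+\Big(2\int_0^s f\Big)^{1/2}.
\end{equation}
Since $f'>1$, we have $2\int_0^sf<\min\{f(s)^2,2sf(s)\}$. Hence $\kappa(\gamma)$ lies strictly between the two bounds in~\eqref{eq:old} for every $\gamma$.

Here is the idea behind~\eqref{eq:ode}. Suppose that $\kappa(s)L$ vertices of the clique have been chosen after $snL$ rounds. The next one is chosen for its luck, and it brings $f(s)L$ edges. Its other $(\kappa(s)-f(s))L$ edges must come from squares landing on the vertices chosen earlier. Those vertices can no longer be expected to be lucky, so together they receive about $\kappa(s)L^2\,ds$ squares in the next $nL\,ds$ rounds. Equating supply and demand gives~\eqref{eq:ode}.

\subsection{Main Results---Chromatic Number}

Let $t=nL/\beta$, where $\beta\to\infty$ and $\beta=n^{o(1)}$. By~\cite[Theorem~1.5]{GKP}, the largest chromatic number that the player can reach is asymptotically between $L/\log\beta$ and $2L/\log\beta$. We show that the lower bound is correct, so that building a clique is asymptotically optimal.

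\begin{theorem}\label{thm:chi}
For every $\eps\in(0,1)$ there is $\beta_0$ such that the following hold whenever $t=n\log n/\beta$ with $\beta_0\le\beta=n^{o(1)}$.
\begin{itemize}
\item[(a)] Under some strategy, a.a.s.\ $\chi(G_t)\ge(1-\eps)\log n/\log\beta$.
\item[(b)] Under every strategy, a.a.s.\ $\chi(G_t)\le(1+\eps)\log n/\log\beta$.
\end{itemize}
\end{theorem}

The new part is (b). It rests on a deterministic statement: a digraph with out-degrees at most $\ell$, which in general may need $2\ell+1$ colours, needs only about $\ell$ if it is close to acyclic at every vertex.

\begin{theorem}\label{thm:digraph}
For every $\eps>0$ there are $\delta>0$ and $\ell_0$ with the following property. Let $D$ be a finite loopless digraph with out-degrees at most $\ell$, where $\ell\ge\ell_0$. Suppose that its vertices are linearly ordered so that each has at most $\delta\ell$ out-neighbours later than itself. Then the underlying graph of $D$ has chromatic number at most $(1+\eps)\ell$.
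\end{theorem}

\subsection{Structure of the Paper}

Section~\ref{sec:prelim} collects probabilistic tools, the properties of $\kappa$, and related work. Theorems~\ref{thm:main} and~\ref{thm:log} are proved in Section~\ref{sec:cliques}, and Theorems~\ref{thm:chi} and~\ref{thm:digraph} in Section~\ref{sec:chi}. Section~\ref{sec:conclusions} says what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Concentration Tools}

Let $X$ be a sum of independent indicators, or a hypergeometric variable, with mean $\mu$. \textbf{Chernoff's bound}~\cite[Theorems~2.1, 2.8 and~2.10]{JLR} states that
\[
\Prob(X\ge x)\le e^{-H(x,\mu)}\quad(x\ge\mu),\qquad \Prob(X\le\mu-x)\le e^{-x^2/(2\mu)}\quad(x\ge0).
\]
In particular, if $\mu=O(L)$ and $\eta>0$ is fixed, a deviation of $\eta L$ has probability $n^{-\Omega(1)}$. Note that $H(xL,sL)=L\,H(x,s)$. By Stirling's formula, a given vertex receives exactly $\lceil xL\rceil$ squares in $snL$ rounds with probability $n^{-H(x,s)+o(1)}$, uniformly for $x,s$ in a compact subset of $(0,\infty)$.

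Put $\lambda=t/n$. Suppose that $R_r$ is a set of at most $m$ vertices determined before round $r$. A union bound over sets of rounds gives, for $y\in\N$,
\begin{equation}\label{eq:pred}
\Prob\big(u_r\in R_r\text{ for at least $y$ rounds }r\le t\big)\le\frac{(m\lambda)^y}{y!}\le\Big(\frac{em\lambda}{y}\Big)^y .
\end{equation}
For a vertex $u$, consider the circles paired with the first $m$ squares on $u$. Let $Z_m(u)$ be the number of rounds $r\le t$ in which the square lands on one of these circles after it has been placed. This is a version of the count of ``rare pairs'' in~\cite{GKP}, and~\eqref{eq:pred} bounds $\Prob(Z_m(u)\ge y)$.

We use the following facts on \textbf{negative association}~\cite{DR}. If balls are thrown into bins independently, not necessarily with the same distribution, then the indicators ``ball $i$ is in bin $c$'' are negatively associated. So are non-decreasing functions of disjoint sets of these indicators. For negatively associated indicators, the probability that all of them equal $1$ (or all equal $0$) is at most what it would be under independence. For negatively associated $X_1,\dots,X_q\in[0,z]$, Hoeffding's inequality holds: their sum exceeds its mean by $x$ or more with probability at most $\exp(-2x^2/(qz^2))$.

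Finally, we need the \textbf{Local Lemma}~\cite{AS}. If each of finitely many events has probability at most $p$ and is mutually independent of all but $d$ of the others, and $ep(d+1)\le1$, then with positive probability none of them occurs.

\subsection{The Differential Equation}

Write $\xi=f(s)/s>1$. Implicit differentiation gives $f'(s)=(\xi-1)/\log\xi$, so
\begin{equation}\label{eq:fprime}
1<f'(s)<f(s)/s .
\end{equation}
It is also immediate from the definition that $f(s)\to0$ as $s\to0$, and that $f(s)\sim s$ as $s\to\infty$.

\begin{lemma}\label{lem:ode}
There is a unique continuous solution $\kappa$ of~\eqref{eq:ode}. It satisfies~\eqref{eq:sandwich}, and $\kappa(s)/s$ is non-increasing. Its inverse satisfies
\begin{equation}\label{eq:rho}
\rho'(x)=1-f(\rho(x))/x\in(0,1)\qquad(x>0).
\end{equation}
Moreover, $\rho(x)\sim(x/e)e^{-1/x}$ as $x\to0$, and $\rho(x)\sim x/2$ as $x\to\infty$.
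\end{lemma}

\begin{proof}
For $\delta>0$, let $\kappa_\delta$ solve the differential equation for $s\ge\delta$ with $\kappa_\delta(\delta)=f(\delta)+\delta$. Put $z=\kappa_\delta-f$. Wherever $z(s)=s$, we have $z'=f/s+1-f'>1$ by~\eqref{eq:fprime}. Thus $z(s)\ge s$ throughout, and the solution exists for all $s\ge\delta$. Also $zz'=f-z(f'-1)\le f$, so
\[
s^2\le z(s)^2\le\delta^2+2\int_0^sf .
\]
Since $x/(x-f(s))$ decreases in $x>f(s)$, the distance between two solutions never increases. Hence $\kappa_\delta$ converges locally uniformly on $(0,\infty)$ as $\delta\to0$. The limit solves the equation and satisfies~\eqref{eq:sandwich}, so it tends to $0$ at $0$. The same contraction property gives uniqueness.

Now $1<\kappa'\le\kappa/s$, which shows that $\kappa(s)/s$ is non-increasing and gives~\eqref{eq:rho}. By~\eqref{eq:sandwich}, $\kappa(s)\sim2s$ as $s\to\infty$.

Finally, let $x\to0$, and put $s=\rho(x)$ and $y=f(s)\le x$. The equation $H(y,s)=1$ reads $s=y\exp(-1-1/y+s/y)$. It gives $s/y\le e^{-1/y}\to0$, and then $s\sim(y/e)e^{-1/y}$. By~\eqref{eq:sandwich}, $0\le x-y\le\sqrt{2sy}=o(y^2)$. Hence $1/x=1/y+o(1)$, as required.
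\end{proof}

\subsection{Literature Review}

\subsubsection{Subgraphs}
The threshold for a fixed graph of degeneracy $d$ has order $n^{(d-1)/d}$~\cite{BHKPSS,BMPR}. The lower bound of Behague, Marbach, Pra\l at and Ruci\'nski~\cite{BMPR} passes weights along directed paths. Directed paths also drive Lemma~\ref{lem:witness} below, but for growing $k$ we must keep all combinatorial factors down to $e^{o(k)}$. A graph of large maximum degree $\Delta$ can be built in $(1+o_\Delta(1))\Delta n/2$ rounds~\cite{BGHK,ACEKSS}. Cliques of fixed order in a variant with restricted choices are studied in~\cite{AK}.

\subsubsection{Colouring}
Klein and Sch\"onheim~\cite{KS} conjectured that complete graphs have the largest chromatic number among unions of graphs with prescribed degeneracies. Theorem~\ref{thm:digraph} gives an asymptotic form of this for the union of an $\ell$-degenerate and an $o(\ell)$-degenerate graph. The vertex weights in its proof are a variant of the Perron--Frobenius weights used for majority colourings, for example by Knox and \v S\'amal~\cite{KnS}.

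\section{Complete Graphs}\label{sec:cliques}

In this section, \textbf{time} $s$ means the end of round $\lfloor snL\rfloor$. When $k\to\infty$ and $k\ll L$, we write
\begin{equation}\label{eq:lambda0}
\Lambda:=\frac{L}{k-1}\to\infty,\qquad \lambda_0:=\Big(\frac{(k-1)!}{n}\Big)^{1/(k-1)}\sim\frac ke\,e^{-\Lambda}.
\end{equation}
In this range $\tau\sim\lambda_0n$, so we may prove Theorem~\ref{thm:main} with $\lambda_0n$ in place of $\tau$.

\subsection{Lower Bounds}

Fix $\gamma>0$ and $\eta>0$. Let $k=\lfloor\kappa(\gamma)L\rfloor$, and for $i\in[k]$ let $\sigma_i=\rho(i/L)\le\gamma$. The $i$th vertex of the clique will be chosen at time $\sigma_i$. We first decide which endpoint pays for each edge. For $i,j\in[k]$, put
\[
D_{ij}:=f(\sigma_i)\max\{1-\sigma_j/\sigma_i,\,0\}+\gamma-\max\{\sigma_i,\sigma_j\}.
\]

\begin{lemma}\label{lem:orient}
For large $n$, there is a tournament on $[k]$ in which, for all $i$ and $j$, the vertex $i$ has at most $(D_{ij}+\eta)L$ out-neighbours $h\ge j$.
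\end{lemma}

\begin{proof}
Independently for each pair $i<h$, take the arc $i\to h$ with probability $\rho'(h/L)$, and take $h\to i$ otherwise. Fix $i$ and $j$.

If $j<i$, then by~\eqref{eq:rho} the expected number of out-neighbours $h$ of $i$ with $j\le h<i$ is
\[
(1-j/i)f(\sigma_i)L\le(1-\sigma_j/\sigma_i)f(\sigma_i)L,
\]
where we used that $\kappa(s)/s$ is non-increasing. The expected number with $h\ge\max\{i+1,j\}$ is $L$ times a Riemann sum for the bounded continuous function $\rho'$. It equals $(\gamma-\max\{\sigma_i,\sigma_j\}+o(1))L$, uniformly in $i,j$. Chernoff's bound and a union bound over the $O(L^2)$ pairs $i,j$ finish the proof.
\end{proof}

\begin{algorithms}\label{alg:new}
Fix a tournament as in Lemma~\ref{lem:orient}, and split $[n]$ into sets $V_1,\dots,V_k$, each of size at least $\lfloor n/k\rfloor$. At time $\sigma_i$, let $x_i$ be the vertex of $V_i$ with the most squares, breaking ties by label.

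When a square lands on $x\in V_i$, look for the least $j$ such that $i\to j$, the vertex $x_j$ has been chosen, and $x$ has no arc to $x_j$ yet. Place the circle on $x_j$. If there is no such $j$, play arbitrarily and call the square wasted.
\end{algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:log}(a)]
Since $\kappa$ is continuous and $\eta$ is arbitrary, it suffices to show that Algorithm~\ref{alg:new} a.a.s.\ turns $x_1,\dots,x_k$ into a clique by time $\gamma+4\eta$. We claim that a.a.s., for all $i$ and $j$,
\begin{equation}\label{eq:supply}
x_i\text{ receives at least $(D_{ij}+\eta)L$ squares between times $\sigma_j$ and $\gamma+4\eta$.}
\end{equation}

The squares after time $\sigma_i$ are independent of $x_i$. So with probability $1-n^{-\Omega(1)}$, the vertex $x_i$ receives at least $(\gamma-\max\{\sigma_i,\sigma_j\}+3\eta)L$ squares between times $\max\{\sigma_i,\sigma_j\}$ and $\gamma+4\eta$. It remains to show, for $j<i$, that with probability $1-n^{-\Omega(1)}$ it receives at least
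\begin{equation}\label{eq:early}
\big(f(\sigma_i)(1-\sigma_j/\sigma_i)-2\eta\big)L
\end{equation}
squares between times $\sigma_j$ and $\sigma_i$.

We may assume that $f(\sigma_i)\ge2\eta$, so that $\sigma_i$ lies in a fixed compact subset of $(0,\infty)$. Put $y=\max\{f(\sigma_i)-\eta,\sigma_i\}$. By compactness, $H(y,\sigma_i)\le1-c$ for some $c=c(\gamma,\eta)>0$. Thus each vertex has at least $yL$ squares at time $\sigma_i$ with probability at least $n^{-1+c/2}$. By negative association, the probability that no vertex of $V_i$ has that many is at most $\exp(-n^{c/3})$.

Condition on the numbers of squares on all vertices at time $\sigma_i$. They determine $x_i$, and the rounds up to that time in which $x_i$ was hit form a uniformly random set of the given size. If this size is at least $yL$, then Chernoff's bound for the hypergeometric distribution gives~\eqref{eq:early}. A union bound over $i,j$ proves the claim.

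Assume~\eqref{eq:supply}, and suppose that at time $\gamma+4\eta$ the vertex $x_i$ has no arc to $x_{j'}$, although $i\to j'$. Then no square on $x_i$ is wasted after time $\sigma_{j'}$. Let $j\le j'$ be least such that no square on $x_i$ is wasted after time $\sigma_j$. If $j>1$, a square on $x_i$ was wasted between times $\sigma_{j-1}$ and $\sigma_j$. At that moment $x_i$ had arcs to all $x_h$ with $i\to h$ and $h<j$. Hence, whatever $j$ is, each square on $x_i$ after time $\sigma_j$ creates a new arc to some $x_h$ with $i\to h$, $h\ge j$ and $h\ne j'$. By Lemma~\ref{lem:orient} there are fewer than $(D_{ij}+\eta)L$ such $h$, which contradicts~\eqref{eq:supply}.
\end{proof}

For smaller cliques, the greedy algorithm of~\cite[Algorithm~3.2]{GKP} is already optimal.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) for $k\ll L$]
The player maintains a clique $x_1,\dots,x_i$, starting from an arbitrary vertex $x_1$. She joins the $j$th square on any vertex outside the clique to $x_j$. A vertex outside the clique that receives its $i$th square becomes $x_{i+1}$. Until $K_k$ appears, every vertex outside the clique has at most $k-2$ squares. So it suffices that $k$ vertices have at least $k-1$ squares each.

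Let $\lambda=(1+\eps)\lambda_0=o(k)$. After $\lambda n$ rounds, the expected number of such vertices is at least
\[
(1-o(1))\,n\,\frac{\lambda^{k-1}}{(k-1)!}\,e^{-\lambda}=(1+\eps)^{k-1}e^{-o(k)}\gg k .
\]
By negative association the variance is at most the mean, and Chebyshev's inequality applies.
\end{proof}

\subsection{Upper Bounds: Cliques of Logarithmic Order}

The player cannot predict which vertices will be lucky. The next lemma makes this precise by assigning to each vertex the last time at which it was lucky.

\begin{lemma}\label{lem:types}
Fix $\gamma,\eta>0$ and let $t=\gamma nL$. Under every strategy, a.a.s.\ there is a map $\sigma:[n]\to[0,\gamma]$ such that every vertex $v$ has
\begin{itemize}
\item[(a)] at most $(f(\sigma(v))+\gamma-\sigma(v)+\eta)L$ squares, and
\item[(b)] for each $s\in[\sigma(v),\gamma]$, at most $(\gamma-s+\eta)L$ out-neighbours $w$ with $\sigma(w)\ge s$.
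\end{itemize}
\end{lemma}

\begin{proof}
Choose $\theta>0$ and $N\in\N$ so that $\delta:=\gamma/N$ satisfies $f(\delta)+(1+\gamma)\theta<\eta$. For $i\in[N]$, let $I_i$ be the set of rounds between times $(i-1)\delta$ and $i\delta$. By Chernoff's bound and the definition of $f$, a.a.s.\ for all $i$, every vertex receives at most $(f(i\delta)+\theta)L$ squares by time $i\delta$, and at most $(f(\delta)+\theta)L$ squares during $I_i$.

Call $v$ \textbf{lucky} in $I_i$ if it receives more than $(1+\theta)\delta L$ squares during $I_i$. Let $i(v)$ be the last such $i$, with $i(v)=1$ if there is none. Put $\sigma(v)=i(v)\delta$. Part (a) follows at once.

A given vertex is lucky in $I_i$ with probability at most $n^{-c}$, for a constant $c>0$. Let $M=\lceil3/c\rceil$. Fix $v$ and $i$, and condition on the history before $I_i$. If $v$ has $O(L)$ out-neighbours at this point, then by negative association the probability that $M$ of them are lucky in $I_i$ is $O(L^Mn^{-3})$. So a.a.s.\ every $v$ has at most $MN$ out-neighbours $w$ for which an arc $v\to w$ was created before $I_{i(w)}$.

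Apart from these, every out-neighbour $w$ of $v$ with $\sigma(w)\ge s$ uses a square on $v$ from an interval $I_i$ with $i\delta\ge s$. The first such interval contributes at most $(f(\delta)+\theta)L$ squares. The others have total duration at most $\gamma-s$, and $v$ is not lucky in them because $s\ge\sigma(v)$. The total is at most
\[
MN+\big(f(\delta)+\theta+(1+\theta)(\gamma-s)\big)L,
\]
which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}(b)]
By monotonicity and the continuity of $\kappa$, we may take $t=\gamma nL$. Put $c_0=\kappa(\gamma)$, $k=\lceil(c_0+\eps)L\rceil$ and $c=k/L$. Take $\sigma$ from Lemma~\ref{lem:types}, with $\eta<\eps\gamma/(c_0+\eps)$. Suppose that $x_1,\dots,x_k$ is a clique, listed so that $\sigma(x_1)\le\dots\le\sigma(x_k)$.

Let $y$ be the largest index with $\sigma(x_y)\ge\rho(y/L)$, or $y=0$ if there is none. Put $a=y/L$. Since $\sigma\le\gamma$, we have $a\le c_0$, so $y<k$. We count the $\binom k2-\binom y2$ edges of the clique that meet $S=\{x_{y+1},\dots,x_k\}$.

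By Lemma~\ref{lem:types}(b) with $s=\sigma(x_{y+1})\ge\rho(a)$, each of $x_1,\dots,x_y$ has at most $(\gamma-\rho(a)+\eta)L$ out-neighbours in $S$. For $j>y$ we have $\sigma(x_j)\le\min\{\rho(j/L),\gamma\}$. The function $g(s)=f(s)-s$ is increasing by~\eqref{eq:fprime}. So Lemma~\ref{lem:types}(a) shows that $x_j$ has at most
\[
\big(\gamma+\eta+g(\min\{\rho(j/L),\gamma\})\big)L
\]
squares. Adding up and dividing by $L^2$, we obtain
\begin{equation}\label{eq:count}
\frac{c^2-a^2}{2}\le c(\gamma+\eta)-a\rho(a)+\int_a^{c_0}g(\rho(z))\,dz+(c-c_0)g(\gamma)+o(1).
\end{equation}
On the other hand, for every $a\in[0,c_0]$,
\begin{equation}\label{eq:identity}
\frac{c_0^2-a^2}{2}=c_0\gamma-a\rho(a)+\int_a^{c_0}g(\rho(z))\,dz .
\end{equation}
Indeed, both sides vanish at $a=c_0$, and by~\eqref{eq:rho} both have derivative $-a$. Subtracting~\eqref{eq:identity} from~\eqref{eq:count} gives
\[
(c-c_0)c_0\le\frac{c^2-c_0^2}{2}\le(c-c_0)f(\gamma)+c\eta+o(1).
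\]
Since $c_0-f(\gamma)\ge\gamma$ by~\eqref{eq:sandwich}, it follows that $\eps\gamma\le(c_0+\eps)\eta+o(1)$. This contradicts the choice of $\eta$.
\end{proof}

\subsection{Upper Bounds: Smaller Cliques}

Given a copy of $K_k$ in $G_t$, keep one edge for each pair of its vertices. Direct it from its square to its circle, and label it with its round. The result is a tournament with distinct labels.

A path $u\to w\to x$ is \textbf{rising} if its second arc has the larger label. Let $Y(u)$ be the number of rising paths that start at $u$. The last arc of a cyclic triangle, together with the arc entering its tail, is a rising path, and this path determines the triangle. Hence
\begin{equation}\label{eq:rising}
\text{the number of cyclic triangles is at most }\sum_uY(u).
\end{equation}

\begin{lemma}\label{lem:triangles}
A tournament in which all in-degrees are at least $a\ge0$ has at least $a^3/8$ cyclic triangles.
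\end{lemma}

\begin{proof}
We may assume that $a$ is a positive integer. Let $d_1\le\dots\le d_k$ be the in-degrees, and put $E_j=\sum_{i\le j}(d_i-i+1)$. Any $j$ vertices span $\binom j2$ arcs, so $E_j\ge0$ and $E_k=0$. The number of cyclic triangles is $C_3=\binom k3-\sum_i\binom{d_i}{2}$. Summation by parts gives
\[
2C_3=\sum_{i=1}^k\big((i-1)^2-d_i^2\big)=\sum_{j=1}^{k-1}E_j(d_{j+1}-d_j+1)\ge\sum_{j=1}^aE_j .
\]
For $j\le a$ we have $E_j\ge ja-\binom j2\ge ja/2$. So the last sum is at least $a^3/4$.
\end{proof}

If $k$ is very small, saving a single square would change the threshold substantially. We must therefore find $k-1$ squares whose positions are all essentially determined by one vertex.

Let $T$ be a labelled tournament, let $B\subseteq V(T)$, and let $u\in B$. An arc $yz$ of $T$ is \textbf{seen from $u$ in $B$} if $y\in B\setminus\{u\}$ and $T[B]$ has a directed path from $u$ to $y$ whose labels are all smaller than the label of $yz$.

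\begin{lemma}\label{lem:witness}
Let $k$ be large, and put $m=\lfloor k^{0.95}\rfloor$. Let $T$ be a labelled tournament on $k$ vertices with $Y(v)\le3k$ for all $v$. Then there are a set $B$ with $|B|\le m$ and a vertex $u\in B$ with $d^-(u)\le m$ such that at least $d^-(u)$ arcs are seen from $u$ in $B$.
\end{lemma}

\begin{proof}
By~\eqref{eq:rising}, there are at most $3k^2$ cyclic triangles. Put $j=\lceil7k^{0.1}\rceil$. At least $j$ vertices have in-degree at most $k^{0.7}$. Otherwise, deleting all such vertices would leave a tournament with in-degrees at least $k^{0.7}/2$, contrary to Lemma~\ref{lem:triangles}. Let $A_1$ consist of $j$ of them.

If $Y(p)\ge d^-(p)$ for some $p\in A_1$, we are done: take $u=p$, and let $B$ consist of $p$ and the middle vertices of $d^-(p)$ rising paths from $p$. So assume that $Y(p)<k^{0.7}$ for all $p\in A_1$.

In the subtournament formed by the vertices with $d^-(v)\le k^{0.9}$, repeatedly select a vertex that beats at least half of the other remaining vertices, and discard it together with its out-neighbours. The selected set $A_2$ has size at most $\log_2k+1$. Put $A=A_1\cup A_2$. Call $x\notin A$ \textbf{exceptional} if it has no in-neighbour in $A$. An exceptional vertex beats all of $A$, and by the choice of $A_2$ it has in-degree more than $k^{0.9}$.

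We claim that every exceptional $x$ lies in a cyclic triangle $p\to w\to x\to p$ with $p\in A_1$ whose last arc is $xp$. Each $p\in A_1$ lies in at least $k^{0.9}-k^{0.7}$ cyclic triangles $p\to w\to x\to p$. At most $Y(p)<k^{0.7}$ of them have $wx$ as their last arc. If the claim failed, then for each $p\in A_1$ at least $k^{0.9}/2$ of them would have $pw$ last, making $x\to p\to w$ rising. This would give $Y(x)\ge jk^{0.9}/2>3k$. The claim follows, and we fix such vertices $p(x)$ and $w(x)$.

Let $B$ consist of $A$, all in-neighbours of vertices of $A$, and the vertices $w(x)$ for exceptional $x$. Then $|B|=O(k^{0.9}\log k)$, so $|B|\le m$. Write $p\leadsto_rq$ if $T[B]$ has a directed path from $p$ to $q$ with all labels at most $r$. There is a vertex $u\in A$ such that
\begin{equation}\label{eq:winner}
p\leadsto_ru\quad\Longrightarrow\quad u\leadsto_rp\qquad\text{for all $p\in A$ and all $r$.}
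\end{equation}
(This is the argument behind Schulze's voting rule~\cite{Schulze}.) Otherwise there would be a cyclic sequence $p_1,\dots,p_h$ in $A$ with $p_i\leadsto_{r_i}p_{i+1}$ but $p_{i+1}\not\leadsto_{r_i}p_i$. Taking $i$ with $r_i$ largest and going around the cycle gives a contradiction.

We have $d^-(u)\le k^{0.9}\le m$. A path ending at $y$ uses no arc leaving $y$. So an arc $yz$ with label $r$ and $y\in B\setminus\{u\}$ is seen whenever $u\leadsto_ry$. We assign a seen arc to each in-neighbour $x$ of $u$.
\begin{itemize}
\item If $x\in A$, let $r$ be the label of $xu$. Then $u\leadsto_rx$ by~\eqref{eq:winner}, so $xu$ is seen.
\item If $x\notin A$ has an in-neighbour $p\in A$, then $p\neq u$. Let $r$ be the larger of the labels of $px$ and $xu$. Then $p\leadsto_ru$, so $u\leadsto_rp\leadsto_rx$. The one of these two arcs with label $r$ is seen.
\item If $x$ is exceptional, let $p=p(x)$, and let $r$ be the larger of the labels of $xp$ and $xu$ (these arcs may coincide). Then $p\leadsto_rx\leadsto_ru$ by way of $w(x)$, so $u\leadsto_rp\leadsto_rx$. Again the arc with label $r$ is seen.
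\end{itemize}
The arc assigned to $x$ either has its head in $A$ and tail $x$, or has head $x\notin A$. Hence different in-neighbours receive different arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for $k\ll L$]
Let $\lambda=(1-\eps)\lambda_0$ and $t=\lfloor\lambda n\rfloor$. By~\eqref{eq:lambda0}, for large $n$,
\[
n\lambda^{k-1}/(k-1)!=(1-\eps)^{k-1}\qquad\text{and}\qquad e^{\Lambda}\le k/\lambda\le e^{2\Lambda}.
\]
Put $a_0=\lfloor\eps k/(4\Lambda)\rfloor$. The expected number of vertices with at least $k-1-a_0$ squares is at most
\[
\frac{n\lambda^{k-1-a_0}}{(k-1-a_0)!}\le(1-\eps)^{k-1}(k/\lambda)^{a_0}\le e^{-\eps(k-1)+\eps k/2}=o(1).
\]
So we may assume that there is no such vertex. In the tournament of any copy of $K_k$, all in-degrees then exceed $\eps k/(4\Lambda)$, and $Y(u)\le Z_k(u)$ for every $u$.

\emph{Case 1: $\Lambda\le3\log k$.} By~\eqref{eq:pred}, a.a.s.\ $Z_k(u)\le e^2k\lambda+2L$ for all $u$. By~\eqref{eq:rising}, the tournament has $O(k^3e^{-\Lambda}+k^2\Lambda)=o(k^3/\Lambda^3)$ cyclic triangles. This contradicts Lemma~\ref{lem:triangles}.

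\emph{Case 2: $\Lambda>3\log k$.} Now $\lambda\le e^{-2\Lambda/3}$, so~\eqref{eq:pred} gives $\Prob(Z_k(u)\ge3k)\le\lambda^{3k}\le n^{-2}$. Thus a.a.s.\ Lemma~\ref{lem:witness} applies to every copy of $K_k$. We finish with a union bound.

A \textbf{plan} consists of a vertex $b_0\in[n]$ and a list of $h\le m$ pairs $(p_i,q_i)$, where $0\le p_i<i$ and $q_i\in[k]$. It defines $b_i$ to be the vertex carrying the circle paired with the $q_i$th square on $b_{p_i}$. The vertex $b_0$ is known from the start, and $b_i$ becomes known once $b_{p_i}$ is known and that circle has been placed. Let $R_r$ be the set of vertices other than $b_0$ that are known before round $r$. Then $|R_r|\le m$, and there are $nk^{O(m)}$ plans.

Take $u$ and $B$ from Lemma~\ref{lem:witness}. List the vertices reachable from $u$ in $T[B]$ by the round in which they become reachable, breaking ties by their distance from $u$ after that round. Each listed vertex other than $u$ has, by that round, an arc from a vertex earlier in the list. This gives a plan with $b_0=u$ in which each listed vertex is known as soon as it is reachable. Put $a=d^-(u)\le m$. Then there are $k-1-a$ rounds $r$ with $u_r=b_0$, and $a$ further rounds $r$ with $u_r\in R_r$.

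For a fixed plan and a fixed $a\le m$, this has probability at most
\[
\frac{t^{k-1}}{(k-1-a)!\,a!}\cdot\frac{m^a}{n^{k-1}}\le\frac{\lambda^{k-1}}{(k-1)!}\,(km)^a .
\]
Summing over all plans and all $a$ gives $(1-\eps)^{k-1}k^{O(m)}=o(1)$, since $m\log k=o(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to consider subsequences along which $k/L$ has a limit in $[0,\infty]$. We have just dealt with the limit $0$. A finite positive limit is covered by Theorem~\ref{thm:log}, since $\kappa$ is continuous and strictly increasing.

If $k\gg L$, then $\tau\sim kn/2$, and we argue as in~\cite[Observation~1.2]{GKP}. After $(1\pm\eps)\tau$ rounds, a.a.s.\ every vertex has $(1\pm\eps+o(1))k/2$ squares. For (a), the player builds a fixed tournament with out-degrees at most $k/2$. For (b), any copy of $K_k$ needs a vertex with at least $(k-1)/2$ squares.
\end{proof}

\section{Chromatic Number}\label{sec:chi}

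We first prove the deterministic theorem. The main obstacle to a probabilistic proof is that the in-degrees are unbounded. We therefore arrange the vertices in levels, so that degrees are bounded within any few consecutive levels.

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
Denote the given order by $<$. Take a large integer $M\ge11$, and put
\[
P=M+10,\qquad C=2M^{M+1}+1,\qquad \eta=\frac1{3PM^2}.
\]
Choose a large integer $b$, and then $\delta>0$, so that
\begin{equation}\label{eq:constants}
M^2/b+\delta bM^2\le\eta/(2C)\qquad\text{and}\qquad(1+10/M)(1+1/b)<1+\eps .
\end{equation}
Let $\ell$ be large, and put $q=\lceil\ell/(bM)\rceil$. We will place the vertices in $Pq$ \textbf{bins}, each inducing a $b$-degenerate graph. This suffices, as $Pq(b+1)\le(1+\eps)\ell$.

\medskip\emph{Levels.} Let $W_j(v)$ be the number of directed walks of length $j$ that end at $v$, and put $\pi(v)=\sum_{j\ge0}(2\ell)^{-j}W_j(v)$. The series converges because $W_j(v)\le|V(D)|\ell^j$. Moreover,
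\begin{equation}\label{eq:pi}
\pi(v)\ge1\qquad\text{and}\qquad\sum_{u\to v}\pi(u)\le2\ell\,\pi(v).
\end{equation}
The \textbf{level} of $v$ is $h(v)=\lfloor\log_M\pi(v)\rfloor$.

Let $U(v)$ consist of the out-neighbours of $v$ and its neighbours of level at least $h(v)+2$. The latter have weight more than $M\pi(v)$, so~\eqref{eq:pi} gives
\begin{equation}\label{eq:U}
|U(v)|\le(1+2/M)\ell .
\end{equation}
Let $\Gamma$ be the graph formed by the edges whose ends differ in level by at most $M$. A $\Gamma$-neighbour of $v$ has weight at least $M^{-M-1}\pi(v)$. By~\eqref{eq:pi}, $\Gamma$ has maximum degree at most $C\ell$.

\medskip\emph{The procedure.} There are $P$ phases, and each uses $q$ new bins. In phase $i$, the vertices whose level is congruent to $i$ modulo $M$ rest. The other levels fall into \textbf{blocks} of at most $M-1$ consecutive levels, which we process from the highest to the lowest. An unplaced vertex is either \textbf{fresh} or \textbf{failed}, and initially all vertices are fresh. A block is processed in two steps, using only the bins of the current phase.

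\emph{Step 1.} Go through the failed vertices of the block one at a time. Place each in a bin that contains at most $b$ of its neighbours, if there is such a bin.

\emph{Step 2.} For a fresh vertex $v$ of the block, let $F_c(v)$ be the number of its neighbours now in bin $c$. Let $B(v)$ be the set of its fresh out-neighbours $w<v$ in the block. We define numbers $p_c(v)$ recursively along the order $<$. Put
\[
\mu_c(v)=F_c(v)+\sum_{w\in B(v)}p_c(w),
\]
and call bin $c$ open for $v$ if $\mu_c(v)\le(1-1/M)b$. If at least $q/M$ bins are open, call $v$ \textbf{active}, and let $(p_c(v))_c$ be the uniform distribution on them. Otherwise put $p_c(v)=0$ for all $c$. In either case $p_c(v)\le M/q$.

Each active vertex $v$ now chooses a bin independently, according to $(p_c(v))_c$. If $v$ chooses $c$, it is placed in $c$ unless one of the following occurs, in which case it fails:
\begin{itemize}
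\item[(F1)] more than $b-F_c(v)$ members of $B(v)$ choose $c$;
\item[(F2)] an active out-neighbour $w>v$ in the block chooses $c$.
\end{itemize}

\emph{Claim. The choices in Step~2 can be made so that no vertex has more than $\eta\ell$ of its $\Gamma$-neighbours fail in this step.}

Given the choice of $v$, Chebyshev's inequality bounds the probability of (F1) by $b/(b/M)^2=M^2/b$. The probability of (F2) is at most $\delta\ell M/q\le\delta bM^2$. By~\eqref{eq:constants}, $v$ fails with probability at most $\eta/(2C)$.

Fix a vertex $u$. Let $X_c$ be the number of its $\Gamma$-neighbours that choose $c$ and fail, so that $\sum_c\E X_c\le\eta\ell/2$. Each $X_c$ is a non-decreasing function of the indicators ``$w$ chooses $c$''. Hence the variables $\min\{X_c,\ell^{1/4}\}$ are negatively associated. By Hoeffding's inequality, their sum exceeds $\eta\ell$ with probability at most $\exp(-\eta^2\ell^{1/2}/2)$.

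The number of $\Gamma$-neighbours of $u$ that choose $c$ has mean at most $C\ell M/q=O(1)$. By Chernoff's bound, it exceeds $\ell^{1/4}$ with probability at most $\exp(-\ell^{1/4})$. Altogether,
\[
\Prob\Big(\sum_cX_c>\eta\ell\Big)\le\exp(-\ell^{1/5}).
\]
All edges inside a block belong to $\Gamma$, so this event depends only on the choices within $\Gamma$-distance two of $u$. It is therefore mutually independent of all but $O(\ell^4)$ of the corresponding events for other vertices. The Local Lemma proves the claim.

We always make the choices as in the claim. The $\Gamma$-neighbours of a vertex meet at most three blocks in each phase. So
\begin{equation}\label{eq:fewfail}
\text{each vertex has at most $3P\eta\ell=\ell/M^2$ neighbours in $\Gamma$ that ever fail.}
\end{equation}

\medskip\emph{Each bin is $b$-degenerate.} Order its vertices by the moment of placement, and use $<$ among vertices placed together. A vertex placed in Step~1 has at most $b$ earlier neighbours. Suppose that $v$ is placed in bin $c$ in Step~2. By (F2), no in-neighbour $u<v$ is placed in $c$ together with $v$. So the earlier neighbours of $v$ are those counted by $F_c(v)$ and some members of $B(v)$. By (F1), there are at most $b$ of them.

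\medskip\emph{Every vertex is placed.} Suppose that $v$ is never placed. It rests in at most two phases, and it fails at most once. In each of the other phases, at least $M+7$ in number, either $v$ finds no bin in Step~1 or it is not active in Step~2.

In the first case, more than $bq$ neighbours of $v$ have already been placed in this phase. In the second case, $\sum_c\mu_c(v)\ge(1-1/M)^2bq$. This sum counts the neighbours of $v$ already placed in this phase, together with the active members of $B(v)$.

A neighbour that has already been placed in this phase either lies in a higher block, and so in $U(v)$, or lies in the same block and has failed earlier. An active member of $B(v)$ lies in $U(v)$, and it is placed now unless it fails. By~\eqref{eq:fewfail}, in both cases at least
\[
(1-1/M)^2bq-\ell/M^2\ge(1-3/M)\,\ell/M
\]
members of $U(v)$ are placed during this phase. Summing over the phases,
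\[
|U(v)|\ge(M+7)(1-3/M)\,\ell/M=(1+4/M-21/M^2)\ell>(1+2/M)\ell .
\]
This contradicts~\eqref{eq:U}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
For (a), let $k=\lceil(1-\eps)L/\log\beta\rceil\to\infty$ and $x=(k-1)/L$. If $\beta_0$ is large, then Lemma~\ref{lem:ode} gives
\[
\rho(x)\le e^{-1/x}\le\beta^{-1/(1-\eps)}\le1/(2\beta).
\]
So $\tau\le t/2$, and the player can build $K_k$ by Theorem~\ref{thm:main}(a).

For (b), take $\delta<1$ from Theorem~\ref{thm:digraph} applied with $\eps/3$. Put
\[
\ell=\lceil(1+\eps/3)L/\log\beta\rceil\qquad\text{and}\qquad j=\lfloor\delta\ell/2\rfloor .
\]
Both tend to infinity, and $\lambda=t/n$ satisfies $\lambda/\ell\le(\log\beta)/\beta$. Let $\beta_0$ be large. By~\eqref{eq:pred}, a given vertex $u$ has at least $\ell$ squares with probability at most
\[
(e\lambda/\ell)^\ell\le\beta^{-(1-\eps/6)\ell}=o(1/n).
\]
Similarly,
\[
\Prob\big(Z_\ell(u)\ge j^2\big)\le\Big(\frac{5e\log\beta}{\delta^2\beta}\Big)^{j^2}\le\beta^{-j^2/2}=o(1/n).
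\]
So a.a.s.\ every vertex $u$ has fewer than $\ell$ squares and satisfies $Z_\ell(u)<j^2$.

Let $r(v)$ be the round of the $j$th last square on $v$, with $r(v)=0$ if $v$ has fewer than $j$ squares. Order the vertices by $r(v)$, breaking ties arbitrarily, and fix a vertex $u$. At most $j$ arcs leave $u$ in round $r(u)$ or later. If an arc $u\to w$ is created before round $r(u)$ and $w$ is later than $u$ in the order, then $w$ receives at least $j$ squares after this arc appears. There are at most $Z_\ell(u)/j<j$ such vertices $w$.

Thus $u$ has at most $2j\le\delta\ell$ out-neighbours later than itself. Theorem~\ref{thm:digraph} gives $\chi(G_t)\le(1+\eps/3)\ell\le(1+\eps)L/\log\beta$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The number of rounds needed to build $K_k$ is now known asymptotically for every $k\to\infty$. Of the problems listed in~\cite{GKP}, the following are not settled here.
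\begin{itemize}
\item By Theorem~\ref{thm:chi} and~\cite[Theorem~1.7]{GKP}, the largest achievable chromatic number and clique number are asymptotically equal when $t\ge n^{1-o(1)}$ and either $t\ll n\log n$ or $t\gg n\log n$. We have not proved this for $t\sim\gamma n\log n$ with $\gamma$ fixed. There the optimal value of $\chi(G_t)/\log n$ is asymptotically at least $\kappa(\gamma)$, by Theorem~\ref{thm:log}. It is at most $2f(\gamma)$ by~\cite[Theorem~1.6]{GKP}, and Theorem~\ref{thm:chi} improves this for small $\gamma$. The ratio of the best bounds tends to one both as $\gamma\to0$ and as $\gamma\to\infty$. We conjecture that $\kappa(\gamma)$ is the correct value for every $\gamma$.
\item Our results do not address the smallest independence number achievable in $\Theta(n)$ rounds.
\end{itemize}

\end{document}
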